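\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\transp}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Polynomial configurations in fractal sets]
{A short proof of the Henriot--\L{}aba--Pramanik theorem
on polynomial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a compact subset of $\R^n$ carrying a measure
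of nearly full dimension with power Fourier decay contains patterns
\[
(x,\ x+A_1y,\ \dots,\ x+A_{k-1}y,\ x+A_ky+Q(y)e_n),
\]
a theorem of Henriot, \L{}aba and Pramanik. The proof rests on one
application of H\"older's inequality and on pigeonholing the maximal
density of the measure. It uses no restriction theorem, regularity lemma,
diophantine approximation or Roth-type theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is concerned with finding prescribed patterns in sets of
Lebesgue measure zero. For sets of positive measure the task is easy:
near a density point the set fills almost all of a small ball, and so any
bounded number of slight translates of it have a point in common. Large
Hausdorff dimension is no substitute for positive measure, since
Keleti~\cite{Keleti} found subsets of $\R$ of dimension one with no
three-term arithmetic progression. Nevertheless, \L{}aba and
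Pramanik~\cite{LP} proved that progressions do occur in the support of a
measure obeying suitable quantitative ball and Fourier decay conditions.
Chan, \L{}aba and Pramanik~\cite{CLP} extended this to linear patterns in
$\R^n$, and Henriot, \L{}aba and Pramanik~\cite{HLP} to patterns with a
polynomial term. Our aim is to show that the last result follows from a
version of the density point argument.

The linear part of the pattern is subject to the rank condition
of~\cite[Definition~1.1]{HLP}, which we phrase in terms of kernels.

\begin{definition}
\label{def:nondeg}
Let $m=(k-\ell)n+n'$ with $1\leq \ell<k$ and $0\leq n'<n$. Let
$A_1,\dots,A_k$ be real $n\times m$ matrices and put $A_0=0$. The system
$(A_1,\dots,A_k)$ is non-degenerate if the equations
\[
\sum_{j=0}^k \xi_j=0,\qquad \sum_{j=0}^k A_j^\transp\xi_j=0
\qquad (\xi_0,\dots,\xi_k\in\R^n)
\]
have no non-zero solution in which at least $\ell$ of the vectors $\xi_j$
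vanish.
\end{definition}

We prove the following statement, which is~\cite[Theorem~1.3]{HLP}. In its
range of dimensions we have $\ell=1$.

\begin{theorem}[Henriot, \L{}aba and Pramanik]
\label{thm:main}
Let $n,m,k\geq 2$ with $(k-1)n<m<kn$, and let $(A_1,\dots,A_k)$ be a
non-degenerate system of $n\times m$ matrices. Let $Q$ be a real
polynomial on $\R^m$ with $Q(0)=0$ whose Hessian $\det\nabla^2Q$ is
non-zero at the origin. Let $D,L\geq1$ and $\beta_0\in(0,n)$. There is a
constant $c>0$, depending only on these data, with the following property.

Let $n-c<\alpha<n$ and $\beta_0\leq\beta<n$. Let $E\subset\R^n$ be a
compact set of diameter at most $L$, supporting a probability measure
$\mu$ with
\begin{equation}
\label{eq:hyp}
\mu\big[B(x,r)\big]\leq Dr^\alpha,
\qquad
|\wh\mu(\xi)|\leq D(n-\alpha)^{-D}(1+|\xi|)^{-\beta/2}
\end{equation}
for all $x,\xi\in\R^n$ and $r>0$. Then, given any finite or countable
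family of proper affine subspaces of $\R^{n+m}$, there is a point $(x,y)$
outside all of them such that
\begin{equation}
\label{eq:pattern}
(x,\ x+A_1y,\ \dots,\ x+A_{k-1}y,\ x+A_ky+Q(y)e_n)\in E^{k+1},
\end{equation}
where $e_n=(0,\dots,0,1)$.
\end{theorem}

The statement in~\cite{HLP} excludes finitely many linear subspaces, and
it does not list $L$ among the parameters. However, the proof there begins
by rescaling $E$ into a fixed cube, which alters $D$ and $Q$, so that its
constant also depends on $L$. This dependence is necessary: we show in
Appendix~\ref{sec:diam} that the statement is false without it.

The proof in~\cite{HLP} compares $\mu$ with a bounded function, and then
shows that every bounded non-negative function of given mass contains many
patterns. The comparison uses a restriction theorem for fractal measures.
The lower bound uses the arithmetic regularity lemma, Bohr sets and
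simultaneous polynomial recurrence. A further argument disposes of the
exceptional subspaces.

Our main observation is that much less is needed from the lower bound.
Mollifying $\mu$ at scale $\delta$ changes the pattern count by at most a
fixed power of $\delta$, so it is enough to find one small scale at which
the count exceeds that power. The maximum of the mollified measure grows
very slowly as the scale shrinks, and so it is almost the same at two
scales $r$ and $\delta=r^s$, with $s$ as large as we wish. Near a point
where the maximum at scale $r$ is attained, the mollification at scale
$\delta$ must then be almost constant. A union bound now gives a pattern
count of at least $r^{O(1)}=\delta^{O(1/s)}$, which suffices. As for the
comparison, we need only Plancherel's theorem, H\"older's inequality and
the classical decay estimate~\eqref{eq:decay} for curved hypersurfaces.
We carry it out at all frequencies at once, and the exceptional subspaces
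are then handled by the Riemann--Lebesgue lemma.

Several ingredients have precedents. The construction of a measure on the
set of patterns comes from~\cite{LP,CLP,HLP}, and
Proposition~\ref{prop:count} below is a streamlined form of the singular
integral bound of~\cite[Section~5]{HLP}. Pigeonholing over widely
separated scales is due to Bourgain~\cite{Bourgain1,Bourgain2}. It was
applied to fractal patterns by Fraser, Guo and Pramanik~\cite{FGP} and by
Krause and de~Orellana~\cite{KdO}, in the form of an energy argument.
Kuca, Orponen and Sahlsten~\cite{KOS} introduced the idea of passing to a
box in which a fractal set has nearly maximal density, in order to build a
measure with a spectral gap. Restriction estimates have been avoided
before for linear three-term patterns, by Carnovale and Senger~\cite{CS}
and in~\cite{KdO}, and our summation over dyadic scales is similar to that
in~\cite{KdO}. For those patterns, both papers take their lower bound from
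a form of Roth's theorem. The argument given here covers linear patterns
as well, without that input; see Section~\ref{sec:lin}.

\section{Notation}
\label{sec:notation}

We write $e(t)=e^{2\pi it}$ and
$\wh f(\xi)=\int f(x)e(-\xi\cdot x)\dd x$. All constants, including those
implied by $\lesssim$ and $O(\cdot)$, may depend on
$n,m,k,(A_j),Q,D,L,\beta_0$ and on the cutoffs chosen below. They never
depend on $\alpha$, $\beta$, $\mu$ or on any scale. We put
\[
\eps=n-\alpha,\qquad K=D\eps^{-D},
\]
and we assume that $\eps\leq1$, so that $K\geq1$. The shifts
in~\eqref{eq:pattern} are denoted by
\[
\varphi_j(y)=A_jy\quad(0\leq j<k),\qquad \varphi_k(y)=A_ky+Q(y)e_n .
\]

Fix a smooth function $\phi\geq0$ on $\R^n$ with integral $1$, supported
in the open unit ball, and let $\phi_\delta(x)=\delta^{-n}\phi(x/\delta)$.
Fix also a smooth compactly supported function $\psi\geq0$ on $\R^m$,
equal to $1$ near the origin, such that $\det\nabla^2Q\neq0$ on
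$\Supp\psi$.

\section{Outline and proof of the main theorem}
\label{sec:outline}

In this section we state two estimates and deduce Theorem~\ref{thm:main}
from them. For $0<\delta\leq1$, let
\[
\mu_\delta=\mu*\phi_\delta,\qquad M(\delta)=\max_{\R^n}\mu_\delta .
\]
The function $\mu_\delta$ has integral $1$ and is supported in a ball of
radius $L+1$, and
$\mu_\delta(x)\leq\|\phi\|_\infty\delta^{-n}\mu[B(x,\delta)]$. Hence there
are constants $c_0,C_0>0$ such that
\begin{equation}
\label{eq:M}
c_0\leq M(\delta)\leq C_0\delta^{-\eps}\qquad(0<\delta\leq1).
\end{equation}
For Schwartz functions $f_0,\dots,f_k$ on $\R^n$, we define a function on
$\R^{n+m}$ by
\[
T(f_0,\dots,f_k)(x,y)=\psi(y)\prod_{j=0}^kf_j(x+\varphi_j(y)),
\]
and we let $\nu_\delta=T(\mu_\delta,\dots,\mu_\delta)$. Thus
$\nu_\delta\geq0$ is the density of patterns at scale $\delta$.

The first estimate, proved in Section~\ref{sec:fourier}, compares
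consecutive scales.

\begin{proposition}
\label{prop:compare}
There is a constant $\sigma>0$ such that, if $(k+1)\eps\leq2\sigma$, then
\[
\|\wh\nu_\delta-\wh\nu_{\delta/2}\|_\infty\lesssim K\delta^\sigma
\qquad(0<\delta\leq1).
\]
\end{proposition}

The second, proved in Section~\ref{sec:lower}, produces patterns whenever
the maximal density fails to grow.

\begin{proposition}
\label{prop:lower}
Let $\eta=1/(2k)$ and $p=n+m(n+2)$. If $r>0$ is less than a small
constant, $0<\delta\leq r^{n+2}$ and $M(\delta)\leq(1+\eta)M(r)$, then
\[
\int_{\R^{n+m}}\nu_\delta\gtrsim r^p .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $c\leq 2\sigma/(k+1)$. It suffices to construct a non-zero measure
$\nu$, supported on the set of $(x,y)$ satisfying~\eqref{eq:pattern}, that
vanishes on every affine hyperplane.

\emph{Construction.} Let $\delta\to0$ through powers of $2$. By
Proposition~\ref{prop:compare}, the functions $\wh\nu_\delta$ converge
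uniformly. In particular, the masses $\wh\nu_\delta(0)$ are bounded.
Moreover, $\nu_\delta$ is supported on the compact set
\[
X_\delta=\{(x,y):\ y\in\Supp\psi,\
\dist(x+\varphi_j(y),E)\leq\delta\ \text{ for } 0\leq j\leq k\},
\]
which shrinks with $\delta$. A subsequence of the measures
$\nu_\delta\dd x\dd y$ therefore converges weakly to a finite measure
$\nu\geq0$ supported on $\bigcap_\delta X_\delta$,
where~\eqref{eq:pattern} holds. Its Fourier transform is the limit of the
$\wh\nu_\delta$, and summing a geometric series gives
\begin{equation}
\label{eq:rate}
\|\wh\nu-\wh\nu_\delta\|_\infty\leq C_1K\delta^\sigma
\qquad(\delta=1,\tfrac12,\tfrac14,\dots).
\end{equation}

\emph{Hyperplanes.} Each $\wh\nu_\delta$ tends to zero at infinity by the
Riemann--Lebesgue lemma, and so does $\wh\nu$ by~\eqref{eq:rate}. Let
$H=\{z\in\R^{n+m}:u\cdot z=a\}$ with $u\neq0$. As in Wiener's lemma,
dominated convergence gives
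\[
\nu(H)=\lim_{R\to\infty}\int\frac1R\int_0^Re\big(t(a-u\cdot z)\big)\dd t\dd\nu(z)
=\lim_{R\to\infty}\frac1R\int_0^Re(ta)\,\wh\nu(tu)\dd t=0 .
\]

\emph{Positivity.} Fix integers $s\geq n+2$ and $N\geq1$ with
\[
s\sigma\geq p+1,\qquad (1+\eta)^Nc_0>2C_0 .
\]
Let $c_1\in(0,1)$ be a small constant, let $r_0$ be the largest power of
$2$ not exceeding $c_1/K$, and put $r_{i+1}=r_i^s$ for $i\geq0$. Since
$K=D\eps^{-D}$, while $s,N,c_1$ do not depend on $\eps$, we have
\[
r_N^{-\eps}\leq(2K/c_1)^{s^N\eps}\leq2
\]
once $c$ is small enough. By~\eqref{eq:M},
\[
M(r_N)\leq2C_0<(1+\eta)^NM(r_0),
\]
so that $M(r_{i+1})\leq(1+\eta)M(r_i)$ for some $0\leq i<N$. Take $r=r_i$
and $\delta=r_{i+1}=r^s$. Then $\delta^\sigma\leq r^{p+1}$ and
$Kr\leq c_1$. By Proposition~\ref{prop:lower} and~\eqref{eq:rate} at the
frequency $0$, there is a constant $c_2>0$, independent of $c_1$, with
\[
\nu(\R^{n+m})\geq c_2r^p-C_1K\delta^\sigma\geq(c_2-C_1c_1)\,r^p .
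\]
This is positive if $c_1$ was chosen less than $c_2/C_1$.
\end{proof}

\section{Comparing consecutive scales}
\label{sec:fourier}

In this section we prove Proposition~\ref{prop:compare}. We use the
following classical fact~\cite[Chapter~VIII, \S3, Theorem~1]{Stein}: a
smooth compactly supported density on a hypersurface of $\R^{m+1}$ with
non-vanishing Gaussian curvature has Fourier transform
$O((1+|\zeta|)^{-m/2})$ at the frequency $\zeta$. Applied to the graph of
$Q$, it shows that
\begin{equation}
\label{eq:decay}
I(\gamma,\lambda):=\int_{\R^m}e\big(\gamma\cdot y+\lambda Q(y)\big)\psi(y)\dd y
\quad\text{satisfies}\quad
|I(\gamma,\lambda)|\lesssim(1+|\gamma|)^{-m/2},
\end{equation}
uniformly in $\gamma\in\R^m$ and $\lambda\in\R$.

\begin{proposition}
\label{prop:count}
Let $f_0,\dots,f_k$ be Schwartz functions whose $L^1$ and $L^2$ norms are
at most $1$, and let $G=T(f_0,\dots,f_k)$. Then, for every
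$0\leq i\leq k$,
\[
\|\wh G\|_\infty\lesssim\|\wh f_i\|_\infty^{1/m}.
\]
\end{proposition}

\begin{proof}
Fix $(\kappa,\theta)\in\R^n\times\R^m$, and consider the affine space
\[
\Gamma=\{\xi=(\xi_0,\dots,\xi_k)\in(\R^n)^{k+1}:\ \xi_0+\dots+\xi_k=\kappa\}.
\]
Any $k$ of the vectors $\xi_j$ serve as coordinates on $\Gamma$, and all
these choices define the same Lebesgue measure $\mathrm{d}\xi$. Let
$\gamma(\xi)=\sum_jA_j^\transp\xi_j-\theta$. Applying Fourier inversion to
$f_1,\dots,f_k$ and integrating in $x$ and $y$, we find that
\begin{equation}
\label{eq:formula}
\wh G(\kappa,\theta)
=\int_\Gamma I\big(\gamma(\xi),\xi_k\cdot e_n\big)
\prod_{j=0}^k\wh f_j(\xi_j)\dd\xi .
\end{equation}
Write $F_j=|\wh f_j(\xi_j)|$, so that $F_j\leq1$, and let
\[
t=\frac1m,\qquad W=(1+|\gamma(\xi)|)^{-m/(1+t)} .
\]
We claim that, for every $0\leq j\leq k$,
\begin{equation}
\label{eq:two}
\int_\Gamma\prod_{l\neq j}F_l^2\dd\xi\leq1,
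\qquad
\int_\Gamma F_j^2\,W\dd\xi\lesssim1 .
\end{equation}
The first bound is Plancherel's theorem in the coordinates
$(\xi_l)_{l\neq j}$. For the second, take as coordinates $\xi_j$ and $k-1$
of the other vectors, the latter forming a point $\zeta\in\R^{(k-1)n}$.
Then $\gamma(\xi)=B_j\zeta+v$, where $B_j$ is a fixed matrix and $v$ does
not depend on $\zeta$. A non-zero vector in the kernel of $B_j$ would give
a non-zero solution of the equations of Definition~\ref{def:nondeg} with
$\xi_j=0$, and so $B_j$ is injective. Projecting $v$ orthogonally onto the
range of $B_j$, we get $|\gamma(\xi)|\gtrsim|\zeta-\zeta_0|$ for some
$\zeta_0$ depending on $v$. Since
\[
\frac m{1+t}=\frac{m^2}{m+1}>m-1\geq(k-1)n,
\]
it follows that $\int W\dd\zeta\lesssim1$ uniformly in $v$. Integrating in
$\xi_j$ and using Plancherel's theorem proves the claim.

As $k\geq2$, we may choose two distinct indices $a,b$ different from $i$.
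By~\eqref{eq:decay} and the bounds $F_j\leq1$, the integrand
in~\eqref{eq:formula} is at most a constant times
\begin{align*}
W^{\frac{1+t}2}\prod_{j=0}^kF_j
&\leq\|\wh f_i\|_\infty^t\;W^{\frac{1+t}2}F_aF_b\prod_{j\neq a,b}F_j^{1-t}\\
&=\|\wh f_i\|_\infty^t\,
\big(F_a^2W\big)^{\frac12}\big(F_b^2W\big)^{\frac t2}
\Big(\prod_{j\neq a}F_j^2\Big)^{\frac{1-t}2}.
\end{align*}
The last three exponents add up to $1$, so H\"older's inequality
and~\eqref{eq:two} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $\tau=\min(1,\beta_0/2)$, $\sigma=\tau/(2m)$ and
$h=\mu_\delta-\mu_{\delta/2}$. We have $\wh h(0)=0$ and,
by~\eqref{eq:hyp}, for $\xi\neq0$,
\[
|\wh h(\xi)|=|\wh\mu(\xi)|\,\big|\wh\phi(\delta\xi)-\wh\phi(\delta\xi/2)\big|
\lesssim K|\xi|^{-\tau}\min(1,\delta|\xi|)\leq K\delta^\tau .
\]
Since $\|\mu_\delta\|_1=1$ and $\|\mu_\delta\|_2^2\leq M(\delta)$, the
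bound~\eqref{eq:M} shows that $\mu_\delta$, $\mu_{\delta/2}$ and $h$ all
have $L^1$ and $L^2$ norms at most $R=C\delta^{-\eps/2}$, for a constant
$C\geq1$. Now $\nu_\delta-\nu_{\delta/2}$ is the sum of the $k+1$ terms
\[
T(\mu_{\delta/2},\dots,\mu_{\delta/2},h,\mu_\delta,\dots,\mu_\delta).
\]
We divide each argument by $R$ and apply Proposition~\ref{prop:count},
with $i$ the position of $h$. This yields
\[
\|\wh\nu_\delta-\wh\nu_{\delta/2}\|_\infty
\lesssim R^{k+1}(K\delta^\tau)^{1/m}
\lesssim K\delta^{2\sigma-(k+1)\eps/2}\leq K\delta^\sigma. \qedhere
\]
\end{proof}

\section{Patterns near a point of maximal density}
\label{sec:lower}

It remains to prove the lower bound. The only property of the shifts
needed here is that $|\varphi_j(y)|\lesssim|y|$ for $|y|\leq1$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $x_0$ with $\mu_r(x_0)=M(r)$, and consider the probability density
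$w(x)=\phi_r(x_0-x)$. Fix $y$ with $|y|\leq r^{n+2}$, and let
\[
g_j(x)=\frac{\mu_\delta(x+\varphi_j(y))}{M(\delta)}\in[0,1]
\qquad(0\leq j\leq k).
\]
Since $\phi_r*\mu_\delta=\phi_\delta*\mu_r$, we have
\[
M(\delta)\int g_jw=(\phi_\delta*\mu_r)(x_0+\varphi_j(y)).
\]
The right-hand side is an average of values of $\mu_r$ at points within
$O(r^{n+2})$ of $x_0$. As
$\|\nabla\mu_r\|_\infty\leq\|\nabla\phi_r\|_\infty\lesssim r^{-n-1}$, it
is at least $M(r)-O(r)$. Using $c_0\leq M(\delta)\leq(1+\eta)M(r)$, we
deduce that
\[
\int g_jw\geq\frac{2k}{2k+1}-O(r).
\]
The union bound $1-\prod_jg_j\leq\sum_j(1-g_j)$ now gives
\[
\int w\prod_{j=0}^kg_j\geq1-\frac{k+1}{2k+1}-O(r)\geq\frac14
\]
for $r$ small enough. Since $w\lesssim r^{-n}$ and $M(\delta)\geq c_0$, it
follows that
\[
\int_{\R^n}\prod_{j=0}^k\mu_\delta(x+\varphi_j(y))\dd x\gtrsim r^n .
\]
We conclude by integrating over the ball $|y|\leq r^{n+2}$, on which
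$\psi=1$ when $r$ is small.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The linear case}
\label{sec:lin}

The same argument gives the linear result~\cite[Theorem~9.1]{HLP}. For
$n=m=1$ and $k=2$, this is the theorem of \L{}aba and Pramanik with an
arbitrary positive exponent of Fourier decay.

\begin{theorem}
Theorem~\ref{thm:main} remains true with $Q=0$, if the conditions on
$n,m,k$ are replaced by $n\geq1$ and $m=(k-\ell)n$ with
$1\leq\ell\leq k/2$.
\end{theorem}

\begin{proof}
We drop the Hessian condition from the choice of $\psi$. Only
Proposition~\ref{prop:count} needs a new proof. Formula~\eqref{eq:formula}
holds with $I(\gamma,\lambda)=\wh\psi(-\gamma)$. Choose disjoint sets
$S,S'\subset\{0,\dots,k\}\smallsetminus\{i\}$ of size $\ell$. Then
\[
\prod_{j=0}^kF_j\leq\|\wh f_i\|_\infty
\Big(\prod_{j\in S}F_j^2+\prod_{j\in S'}F_j^2\Big).
\]
When $(\xi_j)_{j\in S}$ is fixed, Definition~\ref{def:nondeg} shows that
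$\gamma(\xi)$ is an affine function of the remaining $m$ real coordinates
on $\Gamma$, with a fixed invertible linear part. The integral of
$|\wh\psi(-\gamma(\xi))|$ in those coordinates is therefore bounded, and
the same holds for $S'$. By Plancherel's theorem,
$\|\wh G\|_\infty\lesssim\|\wh f_i\|_\infty\leq\|\wh f_i\|_\infty^{1/m}$.
\end{proof}

\appendix

\section{The dependence on the diameter}
\label{sec:diam}

We check here that the constant $c$ in Theorem~\ref{thm:main} cannot be
independent of $L$. Take $n=k=2$, $m=3$, $A_1y=(y_1,y_2)$, $A_2=2A_1$ and
$Q(y)=|y|^2$. The system is non-degenerate, because $A_1$, $A_2$ and
$A_2-A_1$ have rank $2$. The first coordinates of the three points
in~\eqref{eq:pattern} are $x_1$, $x_1+y_1$ and $x_1+2y_1$.

Let $t\in(\frac12,1)$. By a theorem of Shmerkin~\cite{Shmerkin}, there is
a probability measure $\lambda$ on $\R/\Z$ whose support contains no
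non-trivial three-term progression, and which satisfies
$\lambda[B(x,r)]\leq C_tr^t$ for $0<r\leq1$ and
$|\wh\lambda(j)|\leq C_t|j|^{-1/4}$ for integers $j\neq0$. View $\lambda$
as a periodic measure on $\R$, and choose a smooth function $\chi\geq0$,
supported in an interval of length $\frac14$, with $\int\chi\dd\lambda=1$.
The Fourier transform of $\chi\lambda$ is
\[
\sum_{j\in\Z}\wh\lambda(j)\wh\chi(\xi-j)=O_t\big((1+|\xi|)^{-1/4}\big).
\]
Form the product of $\chi\lambda$ with Lebesgue measure on $[0,1]$, and
let $\mu$ be its image under dilation by a factor $R$. Then, for all
$r>0$ and $\xi\neq0$,
\[
\mu\big[B(x,r)\big]\leq C_t'(r/R)^{1+t},
\qquad
|\wh\mu(\xi)|\leq\min\big(1,C_t'(R|\xi|)^{-1/4}\big).
\]
For $R$ large in terms of $t$, the conditions~\eqref{eq:hyp} therefore
hold with $D=2$, $\beta=\frac12$ and $\alpha=1+t$, and $\alpha$ may be
taken as close to $2$ as we please. Yet every pattern~\eqref{eq:pattern}
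in $E=\Supp\mu$ lies in the proper subspace $\{y_1=0\}$.

\begin{thebibliography}{99}

\bibitem{Bourgain1}
J.~Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density
in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Bourgain2}
J.~Bourgain, \emph{A nonlinear version of Roth's theorem for sets of
positive density in the real line}, J. Analyse Math. \textbf{50} (1988),
169--181.

\bibitem{CS}
M.~Carnovale and S.~Senger, \emph{On the number of 3APs in fractal sets},
preprint (2026), arXiv:2602.03029.

\bibitem{CLP}
V.~Chan, I.~\L{}aba, and M.~Pramanik, \emph{Finite configurations in
sparse sets}, J. Anal. Math. \textbf{128} (2016), 289--335.

\bibitem{FGP}
R.~Fraser, S.~Guo, and M.~Pramanik, \emph{Polynomial Roth theorems on sets
of fractional dimensions}, Int. Math. Res. Not. (2022), arXiv:1904.11123.

\bibitem{HLP}
K.~Henriot, I.~\L{}aba, and M.~Pramanik, \emph{On polynomial
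configurations in fractal sets}, Anal. PDE \textbf{9} (2016), no.~5,
1153--1184. Numbering refers to arXiv:1511.05874.

\bibitem{Keleti}
T.~Keleti, \emph{A 1-dimensional subset of the reals that intersects each
of its translates in at most a single point}, Real Anal. Exchange
\textbf{24} (1998/99), 843--844.

\bibitem{KdO}
B.~Krause and A.~E. de~Orellana, \emph{On polynomial progressions inside
sets of large dimension}, preprint, arXiv:2508.04680.

\bibitem{KOS}
B.~Kuca, T.~Orponen, and T.~Sahlsten, \emph{On a continuous S\'ark\"ozy
type problem}, Int. Math. Res. Not. (2023), arXiv:2110.15065.

\bibitem{LP}
I.~\L{}aba and M.~Pramanik, \emph{Arithmetic progressions in sets of
fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

\bibitem{Shmerkin}
P.~Shmerkin, \emph{Salem sets with no arithmetic progressions}, Int. Math.
Res. Not. (2017), arXiv:1510.07596.

\bibitem{Stein}
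E.~M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press,
Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
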